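# Algorithms and Fine-Grained Complexity of LCS with Few Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding a longest common subsequence that consists of at most $k$ contiguous pieces, in two strings of lengths $n\ge m$. For constant $k$ this problem is known to have strongly subquadratic algorithms, but their exponent tends to $2$ as $k$ grows. We give a deterministic algorithm that takes time $(n+m\sqrt n)\,\mathrm{polylog}\,n$ for every constant $k$, and time $(n+m\sqrt n)\,n^{o(1)}$ whenever $k=o(\log n)$.

We complement this with two conditional lower bounds on binary strings. No combinatorial algorithm improves the term $m\sqrt n$ by a fixed polynomial factor for all constant $k$, unless triangle detection has a strongly subcubic combinatorial algorithm. Under the Orthogonal Vectors Hypothesis, the range $k=o(\log n)$ cannot be extended to $k=O(\log n)$.

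## 1 Introduction

### 1.1 Between Substrings and Subsequences

A longest common *substring* of two strings can be found in linear time [23]. For a longest common *subsequence* (LCS), no strongly subquadratic algorithm exists under the Orthogonal Vectors Hypothesis [1, 7]. The two problems differ only in the number of gaps that a solution may have. Bounding this number is natural in sequence comparison, where a few long exact matches are more informative than many scattered symbols.

- *LCS with $k$ segments:* The input consists of strings $x,y$ of lengths $n\ge m$ and a number $k$. We look for strings $w_1,\dots,w_k$, possibly empty, that occur in this order and without overlap as substrings of both $x$ and $y$. The goal is to compute the maximum of $|w_1|+\dots+|w_k|$, denoted by $\mathrm{LCS}_k(x,y)$.

The problem was introduced by Li et al. [18]. It is also known as longest $k$-tuple of common substrings, longest common factor with gaps, and segmental LCS. Dynamic programming solves it in time $O(knm)$ [17], and Yonemoto et al. [24] gave an algorithm that is faster when the answer is close to $m$.

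The best worst-case bound is due to Banerjee, Gibney, and Thankachan [4], who showed that the problem is strongly subquadratic for each constant $k$. For $k\ge3$ their running time, as stated in [24], is $(nm)^{1-(1/3)^{k-2}}$, up to logarithmic factors and the time to read the input. For $n=m$ and $k=3,4,5,\dots$ the exponents are $4/3$, $16/9$, $52/27$, and so on.

This leaves open whether the exponent has to approach that of LCS as $k$ grows. Our main result shows that it does not. Throughout, $\widetilde O$ hides a fixed power of $\log n$ that is independent of all other parameters.

**Theorem 1.** *There is a deterministic algorithm for $\mathrm{LCS}_k(x,y)$ whose running time is*
$$\widetilde O\Big(n+(4/\varepsilon)^{2k}\,(m\sqrt n)^{1+2\varepsilon}\Big)$$
*simultaneously for all $0<\varepsilon\le 1/2$. In particular, it runs in time $(n+m\sqrt n)(\log n)^{O(k)}$, and in time $(n+m\sqrt n)\,n^{o(1)}$ if $k=o(\log n)$.*

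The two special cases follow by taking $\varepsilon=1/\log n$ and $\varepsilon=\sqrt{k/\log n}$. Theorem 1 improves on [4] for every $k\ge4$. It is near-linear for every constant $k$ when $m\le\sqrt n$.

For the proof, we describe a partial solution by three numbers: the symbols skipped in $x$, the symbols skipped in $y$, and the symbols matched. The undominated triples lie on a surface inside a box of volume $O(nm^2)$, and a priori there could be about $nm$ of them. However, suppose that the last segment of an undominated solution is shorter than $\lambda$. Then no earlier part of the solution can gain $\lambda$ symbols from one additional segment, since otherwise we would give up the last one.

From this exchange argument we derive a cover of the undominated triples by thin boxes. The square roots of their volumes add up to roughly $\sqrt{nm^2}$ (Section 2). We then show how to search a thin box in time roughly the square root of its volume (Section 3).

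### 1.2 The Exponent 3/2 and the Threshold log n

Our algorithm uses only suffix arrays, range searching, and string periodicity, so it is combinatorial in the usual informal sense. Among such algorithms, it has the best exponent that can hold for all constant $k$, assuming that triangle detection has no strongly subcubic combinatorial algorithm. This assumption is equivalent to the combinatorial Boolean matrix multiplication hypothesis [22].

**Theorem 2.** *For all $1/2<\mu\le1$ and $0<\varepsilon<1$ there are constants $k$ and $\delta>0$ with the following property. If $\mathrm{LCS}_k$ of binary strings with $m=n^{\mu\pm o(1)}$ can be computed in time $O((m\sqrt n)^{1-\varepsilon})$, then triangles in $N$-vertex graphs can be detected in time $O(N^{3-\delta})$. The reduction is deterministic and combinatorial.*

Theorems 1 and 2 thus determine the limit of the combinatorial exponent as $k\to\infty$, for every polynomial relation between $n$ and $m$. We do not determine the exponent for each individual $k$.

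The dependence on $k$ in Theorem 1 is exponential, and our last result explains why. We recall the Orthogonal Vectors Hypothesis (OVH) in Section 5.

**Theorem 3.** *Assuming OVH, for every $\varepsilon>0$ there is a constant $C$ such that $\mathrm{LCS}_k$ of binary strings of length $n$ with $k\le C\log n$ cannot be computed in time $O(n^{2-\varepsilon})$.*

Hence, for $n=m$ the problem takes time at most $n^{3/2+o(1)}$ with $o(\log n)$ segments, and conditionally $n^{2-o(1)}$ once $\omega(\log n)$ segments are allowed.

Several hypotheses of fine-grained complexity have recently been refuted, see e.g. [3, 21]. To our knowledge, the two used here remain open; see [10] for recent progress on combinatorial triangle detection. Theorem 1 is unconditional.

### 1.3 Further Related Work

Restricting an LCS computation to undominated partial solutions goes back to Hirschberg [13]. Indexing them by the number of skipped symbols is familiar from furthest-reaching algorithms such as that of Myers [20]. The classical parameters of LCS, which do not include the number of segments, are analyzed in [8]. Other problems between substrings and subsequences constrain the lengths of the gaps [2] or allow gaps in only one string [12]. For the longest common substring with $k$ mismatches, quadratic hardness at $k=\Theta(\log n)$ was shown in [16].

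Our proofs use several known techniques. The anchors in Section 3 combine the synchronizing sets of Kempa and Kociumaka [15] with positions in periodic runs, following Charalampopoulos et al. [9]. The nested selection gadget in Section 4 adapts the counters with geometrically growing weights from the lower bound of Bringmann and Chaudhury for weighted LCS [6]. The gadget in Section 5 is a variant of the alignment gadgets of [1, 7], which we apply recursively.

### 1.4 Notation

All intervals consist of integers, and logarithms are to base 2. The *positions* of $x$ are $0,\dots,n$. We write $x(i,i']$ for the substring formed by the symbols numbered $i+1,\dots,i'$, and an equation between substrings includes the assertion that both exist. Concatenation is denoted by $\circ$.

We write $\mathrm{lce}^+(i,j)$ for the length of the longest common prefix of $x(i,n]$ and $y(j,m]$, and $\mathrm{lce}^-(i,j)$ for the length of the longest common suffix of $x(0,i]$ and $y(0,j]$.

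If $x(i,i+\ell]=y(j,j+\ell]$ with $\ell\ge1$, we speak of a *segment* of length $\ell$ that starts at $(i,j)$ and ends at $(i+\ell,j+\ell)$. Its *points* are $(i+e,j+e)$ for $0\le e\le\ell$. A *chain* is a sequence of segments, each starting coordinatewise at or after the end of the previous one. Thus $\mathrm{LCS}_k(x,y)$ is the largest total length of a chain with at most $k$ segments, and $\mathrm{LCS}(x,y)$ is the largest total length of any chain.

## 2 The Structure of Optimal Chains

A chain of total length $v$ that ends at $(i,j)$ has the *profile* $(i-v,\,j-v,\,v)$. The empty chain has the profile $(0,0,0)$. A triple $(a,b,v)\in\mathbb Z^3$ *dominates* $(a',b',v')$ if $a\le a'$, $b\le b'$, and $v\ge v'$.

A triple is *$t$-attainable* if it is dominated by the profile of a chain with at most $t$ segments. Let $\Phi_t$ be the set of $t$-attainable triples that no other $t$-attainable triple dominates. Every element of $\Phi_t$ is a profile, and $\mathrm{LCS}_k(x,y)$ is the largest third coordinate in $\Phi_k$. For $a,b\ge0$, let $R_t(a,b)$ be the largest $v$ such that $(a,b,v)$ is $t$-attainable. This function is non-decreasing in both arguments.

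**Claim 4.** *If $(a,b,u)$ is $t$-attainable, $u\le v$, and $x(a+u,a+v]=y(b+u,b+v]$, then $(a,b,v)$ is $(t+1)$-attainable.*

*Proof.* Take a chain with at most $t$ segments whose profile $(a',b',v')$ dominates $(a,b,u)$. If $v'\ge v$, we are done. Otherwise $u\le v'<v$, so there is a segment from $(a+v',b+v')$ to $(a+v,b+v)$. The chain ends at $(a'+v',b'+v')$, so we may append this segment. The resulting profile is $(a,b,v)$. ∎

Fix $t\ge1$. We call $\sigma\in\Phi_t$ *new* if it is not $(t-1)$-attainable. All other elements of $\Phi_t$ belong to $\Phi_{t-1}$.

For each new $\sigma$, fix a chain with exactly $t$ segments and profile $\sigma$. Let $(a_s,b_s,v_s)$ be the profile of its first $s$ segments, so that $\sigma=(a_t,b_t,v_t)$. All three coordinates are non-decreasing in $s$, and the $s$-th segment leads from $(a_s+v_{s-1},b_s+v_{s-1})$ to $(a_s+v_s,b_s+v_s)$.

The last segment cannot be extended to the right, since $\sigma\in\Phi_t$. Extend it as far as possible to the left, ignoring the other segments, and call the result $M_\sigma$. The *scale* of $\sigma$ is the power of two $\lambda$ with $\lambda/2\le|M_\sigma|<\lambda$. In particular, $\lambda\le2m$ and
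$$v_t<v_{t-1}+\lambda. \tag{1}$$

The following is the exchange argument from the introduction.

**Claim 5.** *Let $\sigma$ be new and of scale $\lambda$. For $1\le s<t$, the triple $(a_s-\lambda,\,b_s-\lambda,\,v_{s-1}+\lambda)$ is not $s$-attainable.*

*Proof.* Suppose that it is. Claim 4, applied to the $s$-th segment, shows that $(a_s-\lambda,b_s-\lambda,v_s+\lambda)$ is $(s+1)$-attainable. This triple dominates $(a_{s+1}-\lambda,b_{s+1}-\lambda,v_s+\lambda)$, so we can repeat the argument with the segments $s+1,\dots,t-1$. We conclude that $(a_{t-1}-\lambda,b_{t-1}-\lambda,v_{t-1}+\lambda)$ is $t$-attainable. By (1) it dominates $\sigma$ and differs from it, contradicting $\sigma\in\Phi_t$. ∎

Next we analyze the standard recursive partition of a staircase. A *rectangle* is a product of two non-empty intervals. A subset $U$ of a rectangle $I\times J$ is a *staircase* if it is closed under increasing either coordinate within $I\times J$, possibly after reversing an axis.

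Fix $0<\varepsilon\le1/2$, and define the *weight* of a finite set $S$ as $|S|^{1/2+\varepsilon}$. The number $\varepsilon$ is used only in the analysis.

**Lemma 6.** *A staircase $U\subseteq I\times J$ can be partitioned into rectangles whose total weight is at most $2/\varepsilon$ times the weight of $I\times J$. If $|I|,|J|=O(n)$ and membership in $U$ can be tested in time $\widetilde O(1)$, then the partition can be computed in time $\widetilde O(1+z)$, where $z$ is its number of rectangles.*

*Proof.* If the maximal corner of $I\times J$ is not in $U$, then $U$ is empty and we stop. Otherwise let $a$ be a median of $I$, and let $I^-$ and $I^+$ be the parts of $I$ strictly below and above $a$. By binary search, compute $J^+=\{b\in J:(a,b)\in U\}$ and $J^-=J\setminus J^+$.

The set $(\{a\}\cup I^+)\times J^+$ lies in $U$, and we output it if it is non-empty. The set $(I^-\cup\{a\})\times J^-$ is disjoint from $U$. We recurse on $I^-\times J^+$ and $I^+\times J^-$, omitting empty sets. The recursion has depth $O(\log n)$, and every call that does not stop at once leads to some output. This gives the time bound.

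The calls $I_f\times J_f$ at depth $e$ have pairwise disjoint intervals $I_f$, pairwise disjoint intervals $J_f$, and $|I_f|\le|I|/2^e$. By the Cauchy–Schwarz inequality, their outputs have total weight at most
$$\big(|I||J|/2^e\big)^{\varepsilon}\sum_f\sqrt{|I_f||J_f|}\;\le\;2^{-e\varepsilon}\,(|I||J|)^{1/2+\varepsilon}.$$
Summing over $e$ gives the factor $1/(1-2^{-\varepsilon})\le2/\varepsilon$. ∎

Fix a scale $\lambda$. A *box* is a non-empty product of intervals $I\times J\times K$, where $I\subseteq[0,n]$, $J\subseteq[0,m]$, and $K=[\theta,\theta')$ for multiples $0\le\theta<\theta'\le m+\lambda$ of $\lambda$. We call $\theta$ its *floor*. A box is *thin* if one of $|I|,|J|,|K|$ is at most $2\lambda$.

**Lemma 7.** *Suppose that $s$-attainability can be tested in time $\widetilde O(1)$ for all $s<t$, and let $\Gamma=(4/\varepsilon)^{2t}(nm^2)^{1/2+\varepsilon}$. In time $\widetilde O(\Gamma)$ we can compute a family $\mathcal T$ of thin boxes of total weight $O(\Gamma)$ that covers all new elements of $\Phi_t$ of scale $\lambda$.*

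*Proof.* We construct $\mathcal T$ together with families of boxes $\mathcal B_0,\dots,\mathcal B_{t-1}$. After round $s$, the following will hold.

> *Invariant.* Every new $\sigma$ of scale $\lambda$ lies in a box of $\mathcal T$, or in a box of $\mathcal B_s$ whose floor $\theta$ satisfies $v_s<\theta+\lambda$.

Initially $\mathcal T$ is empty, and $\mathcal B_0$ consists of the smallest box containing $[0,n]\times[0,m]\times[0,m]$. This box has size $O(nm^2)$, and the invariant holds because $v_0=0$.

In round $s=1,\dots,t-1$, we perform the following steps for each box $B=I\times J\times K$ of $\mathcal B_{s-1}$, where $K=[\theta,\theta')$.

1. Add $I\times J\times[\theta,\theta+\lambda)$ to $\mathcal T$. Add the rest of $B$, if non-empty, to $\mathcal B_s$.
2. Partition the staircase $U=\{(a,b)\in I\times J: R_s(a,b)\ge\theta+2\lambda\}$ by Lemma 6. For each resulting rectangle $I'\times J'$, let $a'=\min I'$ and $b'=\min J'$, and do the following.
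   - (a) Add $I'\times\big(J'\cap[b',b'+\lambda)\big)\times K$ to $\mathcal T$.
   - (b) Partition the staircase
   $$E=\{(a,\nu)\in I'\times[\theta/\lambda,\theta'/\lambda): R_s(a,b'+\lambda)<(\nu+1)\lambda\}$$
   by Lemma 6. For each resulting rectangle $I''\times[\nu_1,\nu_2)$, add $I''\times J'\times[\nu_1\lambda,\nu_2\lambda)$ to $\mathcal B_s$.
   - (c) Repeat (a) and (b) with the roles of the first two coordinates exchanged.

After the last round, we take from each box of $\mathcal B_{t-1}$ the part with third coordinate below $\theta+2\lambda$, where $\theta$ is its floor, and add this part to $\mathcal T$. All boxes added to $\mathcal T$ are thin.

*Correctness.* Consider round $s$, and let $\sigma\in B$ with $v_{s-1}<\theta+\lambda$. If $v_t<\theta+\lambda$, then Step 1 covers $\sigma$ by a box of $\mathcal T$. Otherwise, if $v_s<\theta+2\lambda$, the second box of Step 1 satisfies the invariant, since its floor is $\theta+\lambda$.

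So assume $v_s\ge\theta+2\lambda$. Since $R_s(a_t,b_t)\ge v_s$, the pair $(a_t,b_t)$ lies in $U$, say in the rectangle $I'\times J'$. The triple $(a',b',\theta+2\lambda)$ is $s$-attainable. If both $a_s\ge a'+\lambda$ and $b_s\ge b'+\lambda$ held, this triple would dominate the one excluded by Claim 5. By the symmetry in (c), we may therefore assume $b_s<b'+\lambda$.

If $b_t<b'+\lambda$, then $\sigma$ is covered in (a). Otherwise $b_s<b'+\lambda\le b_t$, and hence
$$v_s\le R_s(a_t,b'+\lambda)\le R_s(a_t,b_t)\le v_t,$$
where the last inequality uses $\sigma\in\Phi_t$. Thus $(a_t,\lfloor v_t/\lambda\rfloor)$ lies in $E$, say in the rectangle $I''\times[\nu_1,\nu_2)$. The corresponding box of $\mathcal B_s$ contains $\sigma$ and has floor $\nu_1\lambda$. Since also $(a_t,\nu_1)\in E$, we get $v_s\le R_s(a_t,b'+\lambda)<\nu_1\lambda+\lambda$. This proves the invariant.

After round $t-1$, the invariant and (1) give $v_t<\theta+2\lambda$ for every $\sigma$ that is not yet covered by $\mathcal T$. So the final step covers all of them.

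*Weight and time.* By Lemma 6, the total weight of the boxes created from $B$ is at most the weight of $B$ times
$$2+\frac2\varepsilon\cdot2\Big(1+\frac2\varepsilon\Big)\le(4/\varepsilon)^2.$$
All boxes ever created therefore have total weight $O(\Gamma)$. Each of them has weight at least $1$ and accounts for time $\widetilde O(1)$. ∎

## 3 Computing LCS with Few Gaps

In this section we prove Theorem 1. We use the following standard data structures, all of which are deterministic.

*Range searching.* A set of $P\le n^{O(1)}$ points in constant dimension can be preprocessed in time $\widetilde O(P)$. Afterwards, for any axis-parallel range, we can find in time $\widetilde O(1)$ a point of the range that minimizes or maximizes a given coordinate, or report that there is none [14]. In particular, preprocessing $\Phi_s$ lets us test $s$-attainability and evaluate $R_s$ in time $\widetilde O(1)$.

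*Suffix arrays.* We sort all suffixes of $x$ and $y$ together, and likewise all reversed prefixes [19]. This gives each position two ranks, $\mathrm{rk}^+$ and $\mathrm{rk}^-$. Each value $\mathrm{lce}^\pm(i,j)$ is the minimum of the corresponding LCP array between the ranks of $i$ and $j$. For fixed $i$ and $d$, the condition $\mathrm{lce}^\pm(i,j)\ge d$ therefore says that $\mathrm{rk}^\pm(j)$ lies in an interval, which we can find in time $\widetilde O(1)$. We preprocess the points $(j,\mathrm{rk}^+(j),\mathrm{rk}^-(j))$ of $y$ for range searching, and we do the same for $x$. All of this takes time $\widetilde O(n)$.

**Claim 8.** *For each position $i$ of $x$ or $y$ we can compute, in time $\widetilde O(1)$, sets $D^+(i)$ and $D^-(i)$ of size $O(\log n)$ such that $\mathrm{lce}^\pm(i,j)\in D^\pm(i)\cup D^\pm(j)$ for all positions $i$ of $x$ and $j$ of $y$.*

*Proof.* Let $D^\pm(i)$ contain the minima of all ranges of the LCP array that begin or end at the rank of $i$ and whose length is a power of two. The range between the ranks of $i$ and $j$ is the union of one such range for $i$ and one for $j$. ∎

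We also need synchronizing sets.

**Fact 9** ([15]). *Given a string $w$ over a polynomially bounded integer alphabet and an integer $1\le\tau\le|w|/2$, one can deterministically compute in time $O(|w|)$ a set $S\subseteq[0,|w|-2\tau]$ of size $O(|w|/\tau)$ with the following properties.*

1. *For $i\in[0,|w|-2\tau]$, whether $i\in S$ depends only on the string $w(i,i+2\tau]$.*
2. *For $i\in[0,|w|-3\tau+1]$, the set $S\cap[i,i+\tau)$ is empty if and only if $w(i,i+3\tau-1]$ has a period at most $\tau/3$.*

Fix $t$ and $\lambda$, and assume that $\Phi_{t-1}$ has been preprocessed. To *search* a box means to list $t$-attainable triples that include every new $\sigma\in\Phi_t$ of scale $\lambda$ in the box. It suffices to list a $t$-attainable triple dominating $\sigma$, since such a triple equals $\sigma$. We give two methods.

**Lemma 10.** *A box with side lengths $p\ge q\ge r$ can be searched in time $\widetilde O(qr)$.*

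*Proof.* Let the box be $I\times J\times K$ with $K=[\theta,\theta')$. By symmetry, it suffices to achieve the bounds $\widetilde O(|I||J|)$ and $\widetilde O(|I||K|)$.

For the first bound, take each $(a,b)\in I\times J$ and let $u=R_{t-1}(a,b)$. If $a+u\le n$ and $b+u\le m$, list $(a,b,u+\mathrm{lce}^+(a+u,b+u))$. This triple is $t$-attainable by Claim 4. For a new $\sigma=(a,b,v_t)$ we have $v_{t-1}\le u<v_t$. So $(a+u,b+u)$ is a point of its last segment, and $\sigma$ is listed.

For the second bound, treat each $a\in I$ separately. Let $L=[\theta-\lambda,\theta')\cap[0,n-a]$, so that $|L|\le2|K|$. For $u<v$ in $L$ define
$$\begin{aligned}
f(u)&=\min\{b:(a,b,u)\text{ is $(t-1)$-attainable}\},\\
g(u,v)&=\min\{b\ge f(u): x(a+u,a+v]=y(b+u,b+v]\},
\end{aligned}$$
with $\min\emptyset=\infty$. Each value can be found by range searching in time $\widetilde O(1)$. The function $f$ is non-decreasing, and $g$ is non-decreasing in $v$.

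For each $v\in L$ we list $(a,\min_{u<v}g(u,v),v)$, provided that the minimum is finite. These triples are $t$-attainable by Claim 4. If $\sigma=(a,b_t,v_t)$ is new, of scale $\lambda$, and in the box, then $v_{t-1},v_t\in L$ by (1), and $g(v_{t-1},v_t)\le b_t$. So $\sigma$ is listed.

To compute the minima, we start with a pointer $u=\min L$ and scan the values $v>\min L$ in increasing order. For each $v$, we increment $u$ as long as $u+1<v$ and $g(u,v)\ge f(u+1)$. We then report $g(u,v)$.

When $u$ is incremented, every $v'\ge v$ satisfies $g(u,v')\ge f(u+1)$, and therefore $g(u+1,v')\le g(u,v')$. So the discarded value of $u$ is never needed again. When the loop stops with $u+1<v$, every $u'$ with $u<u'<v$ satisfies $g(u',v)\ge f(u+1)>g(u,v)$. Hence the reported value is the minimum. The scan takes time $\widetilde O(|K|)$. ∎

The second method exploits that $M_\sigma$ has length at least $\lambda/2$, so that only about one position in $\lambda$ needs to be examined.

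**Lemma 11.** *A thin box with side lengths $p\ge q\ge r$ can be searched in time $\widetilde O(p)$.*

*Proof.* If $\lambda<8$, then $r=O(1)$ and Lemma 10 suffices. So let $\tau=\lambda/8\ge1$, and let the box be $I\times J\times K$ with $K=[\theta,\theta')$.

Let $x'$ be the part of $x$ between the positions $\min I+\theta-\lambda$ and $\max I+\theta'$, truncated at the ends of $x$. Define $y'$ in the same way from $J$. We keep the original numbering of positions. Both strings have length $O(p)$, since $p\ge|K|\ge\lambda$. For every $\sigma$ that we must find, $M_\sigma$ lies within $x'$ and $y'$ and has length at least $4\tau$. If $x'$ or $y'$ is shorter than that, there is nothing to do.

*Anchors.* A *run* is a substring of $x'$ or $y'$ of length at least $3\tau-1$ whose smallest period $\rho$ is at most $\tau/3$, and which cannot be extended within $x'$ or $y'$ with period $\rho$. By the periodicity lemma [11], distinct runs overlap in fewer than $\tau$ symbols. So there are $O(p/\tau)$ runs, and they can be found in time $\widetilde O(p)$ [5].

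We declare the following positions of $x'$ and $y'$ to be *anchors*:

- the positions given by Fact 9 for $x'\circ y'$, after renaming its symbols by sorting;
- the starting position of each run;
- in each run, the first two positions at which the lexicographically smallest rotation of its period begins.

There are $O(p/\lambda)$ anchors, and computing them takes time $\widetilde O(p)$.

*Fixing the thin coordinate.* Choose a coordinate in which the box has at most $2\lambda$ values, and let $Z$ be the set of these values. If it is the third coordinate, extend $Z$ downwards by $\lambda$ values. For $z\in Z$, let $\pi_z(i,j)$ be the unique triple $(a,b,u)$ with $a+u=i$ and $b+u=j$ whose chosen coordinate is $z$. Depending on whether we chose the first, second, or third coordinate, it equals
$$(z,\;j-i+z,\;i-z),\qquad(i-j+z,\;z,\;j-z),\qquad\text{or}\qquad(i-z,\;j-z,\;z).$$

In the first and third case, decreasing $j$ by one adds $(0,-1,0)$ to this triple. In the second case, increasing $j$ by one adds $(-1,0,1)$. Either way, the new triple dominates the old one, and we call the new position *better*. This linearly orders the positions of $y$. The positions of $x$ are ordered symmetrically.

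If $\sigma=(a,b,v)$ is one of the triples that we must find and $(i,j)$ is a point of $M_\sigma$, then
$$(a,b,i-a)=\pi_z(i,j)\quad\text{for some }z\in Z. \tag{2}$$

*The algorithm.* We process each $z\in Z$ separately. Call $(i,j,d,e)$ *admissible* if $\mathrm{lce}^-(i,j)\ge d$, $\mathrm{lce}^+(i,j)\ge e$, and $\pi_z(i,j)-(0,0,d)$ is $(t-1)$-attainable. For every anchor $i$ of $x'$ and every $e\in D^+(i)\cup\{\tau\}$, we apply two rules.

- **Rule A.** For each $d\in D^-(i)\cup\{0\}$, find the best position $j$ of $y$ such that $(i,j,d,e)$ is admissible.
- **Rule B.** Find the best anchor $j$ of $y'$ such that $(i,j,d,e)$ is admissible for some $d\in D^-(j)$.

For each $j$ found, we list $\pi_z(i,j)+(0,0,\mathrm{lce}^+(i,j))$, which is $t$-attainable by Claim 4. We also apply both rules with the roles of $x$ and $y$ exchanged.

*Running time.* For fixed $i$ and $d$, the attainability condition restricts $j$ to an interval, which we find by binary search. The other two conditions restrict the ranks of $j$ to intervals. Hence each application of Rule A is one range query.

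For Rule B, consider an anchor $j$ and some $d\in D^-(j)$. The attainability condition restricts $i$ to an interval, and $\mathrm{lce}^-(i,j)\ge d$ restricts $\mathrm{rk}^-(i)$ to an interval. We store one point consisting of $j$, $\mathrm{rk}^+(j)$, and the four endpoints of these intervals. Each application of Rule B is then one range query on these $\widetilde O(p/\lambda)$ points.

Thus each $z$ takes time $\widetilde O(p/\lambda)$. Since $|Z|\le3\lambda$, the total is $\widetilde O(p)$.

*Correctness.* Let $\sigma=(a,b,v)$ be new, of scale $\lambda$, and in the box. Write $M=M_\sigma$. Since $v-|M|\le v_{t-1}$, the triple $(a,b,v-|M|)$ is $(t-1)$-attainable.

*Case 1: Some point $(i,j)$ of $M$ consists of two anchors.* Take $z$ as in (2), and let $d=\mathrm{lce}^-(i,j)$ and $e=\mathrm{lce}^+(i,j)$. The segment $M$ is maximal in both directions, so $(i,j,d,e)$ is admissible and $\sigma=\pi_z(i,j)+(0,0,e)$.

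By Claim 8 and symmetry, we may assume $e\in D^+(i)$. If $d\in D^-(i)$, then $j$ is a candidate in Rule A. Otherwise $d\in D^-(j)$, and $j$ is a candidate in Rule B. In both cases the rule finds a position $j^*$ that is at least as good as $j$ and has $\mathrm{lce}^+(i,j^*)\ge e$. The listed triple dominates $\sigma$.

*Case 2: No point of $M$ consists of two anchors.* By Fact 9, every substring of length $3\tau-1$ of the string matched by $M$ has a period at most $\tau/3$. Consecutive such substrings overlap in at least $\tau$ symbols, so they belong to the same run. Thus $M$ lies in one run of $x'$ and one run of $y'$. By the periodicity lemma, both runs have the same smallest period $\rho$.

Let $(i,j)$ be the start of $M$. Since $M$ cannot be extended to the left, at least one of $i,j$ is the starting position of its run. By symmetry, assume that $i$ is. Then $j$ lies at least $\rho$ positions after the start of its run. Indeed, the smallest rotation of the period first occurs at an offset less than $\rho$ in $M$. If $j$ were closer to the start of its run, this occurrence would be among the first two in both runs, and we would be in Case 1.

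Take $z$ as in (2), so that $\pi_z(i,j)=(a,b,v-|M|)$. Then $i$ is an anchor and $(i,j,0,\tau)$ is admissible. We show that no better position than $j$ is admissible with the same $i$, $d=0$, and $e=\tau$. Rule A then selects $j$ and lists $\sigma$.

Let $j'$ be the position that is $\rho$ steps better than $j$. There are two possibilities.

- If $j'=j-\rho$, then $\pi_z(i,j')=(a,b-\rho,v-|M|)$ and $\mathrm{lce}^+(i,j')\ge|M|$.
- If $j'=j+\rho$, then $\pi_z(i,j')=(a-\rho,b,v-|M|+\rho)$ and $\mathrm{lce}^+(i,j')\ge|M|-\rho$.

If $\pi_z(i,j')$ were $(t-1)$-attainable, Claim 4 would make $(a,b-\rho,v)$ or $(a-\rho,b,v)$ $t$-attainable, contradicting $\sigma\in\Phi_t$. This excludes $j'$ and all better positions.

At a position $j''$ strictly between $j$ and $j'$, the next $\rho$ symbols of $y$ form a non-trivial rotation of $x(i,i+\rho]$. Since $\rho$ is the smallest period, this rotation differs from $x(i,i+\rho]$. Hence $\mathrm{lce}^+(i,j'')<\rho<\tau$, which excludes $j''$. ∎

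We can now assemble the algorithm.

> **Algorithm 1.** Computing $\mathrm{LCS}_k(x,y)$
>
> 1. Build the suffix array structures and set $\Phi_0\gets\{(0,0,0)\}$.
> 2. For $t=1,\dots,k$:
>    - (a) Set $C\gets\Phi_{t-1}$.
>    - (b) For each power of two $2\le\lambda\le2m$, compute $\mathcal T$ by Lemma 7. Search each box of $\mathcal T$, using Lemma 10 if $qr\le p$ and Lemma 11 otherwise. Add the listed triples to $C$.
>    - (c) Let $\Phi_t$ be the set of undominated triples of $C$, and preprocess it for range searching.
> 3. Return the largest third coordinate in $\Phi_k$.

*Proof of Theorem 1.* In iteration $t$, all triples of $C$ are $t$-attainable. The set $C$ contains the new elements of $\Phi_t$ by Lemmas 7, 10, and 11, and it contains the other elements by Step 2(a). So Step 2(c) computes $\Phi_t$ correctly.

A thin box is searched in time $\widetilde O(\min\{p,qr\})$, and $\min\{p,qr\}\le\sqrt{pqr}$ is at most its weight. All listed coordinates are $O(n)$ in absolute value, so $C$ has polynomially many distinct elements. Step 2(c) takes a constant number of range queries for each of them. By Lemma 7, iteration $t$ therefore takes time $\widetilde O((4/\varepsilon)^{2t}(nm^2)^{1/2+\varepsilon})$. Summing this geometric series and adding $\widetilde O(n)$ for Step 1 gives the claimed bound. ∎

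An optimal chain can be recovered by storing, with each listed triple, the application of Claim 4 that produced it.

## 4 Optimality of the Exponent

Both of our reductions are easier to describe over a large alphabet. The next lemma transfers them to binary strings.

**Lemma 12.** *Given $x,y$, and $k$, we can compute a number $F=O(k\log n)$ and binary strings $\tilde x,\tilde y$ of lengths $Fn,Fm$ such that $\mathrm{LCS}_k(x,y)=\lfloor\mathrm{LCS}_k(\tilde x,\tilde y)/F\rfloor$. This takes time $\widetilde O(kn)$.*

*Proof.* First replace each symbol $c$ by the $2k$ symbols $(c,1),\dots,(c,2k)$. This multiplies $\mathrm{LCS}_k$ by at least $2k$. It also multiplies it by at most $2k$: in any chain with at most $k$ segments, the matched symbols with a fixed second component yield such a chain in the original strings.

Next, name the symbols by bit strings $c_1\dots c_l$ of a common length $l=O(\log n)$, and encode each as $110\,c_10\,c_20\cdots c_l0$. Let $w$ be the length of a codeword, and let $F=2kw$. Clearly $\mathrm{LCS}_k(\tilde x,\tilde y)\ge F\cdot\mathrm{LCS}_k(x,y)$.

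The string $11$ occurs only at the beginning of a codeword. So a binary segment matches each complete codeword that it contains to an equal complete codeword. Trimming the segment to complete codewords loses fewer than $2w$ symbols. Hence $\mathrm{LCS}_k(\tilde x,\tilde y)<F\cdot\mathrm{LCS}_k(x,y)+F$. ∎

The following gadget selects one of $r$ strings at the cost of two segments. As in [6], a counter on the left and a complementary counter on the right confine the solution to one block. Here each counter value is a single substring.

**Lemma 13.** *Let $x_0,\dots,x_{r-1},y$ be strings with $\mathrm{LCS}(x_i,y)\le W$ for all $i$. Let $P$ and $Q$ be strings of length $(r-1)W$ whose symbols are all distinct and new. Define*
$$x^*=\bigcirc_{i=0}^{r-1}\Big(P(0,iW]\circ x_i\circ Q(iW,(r-1)W]\Big),\qquad y^*=P\circ y\circ Q.$$
*Then*

1. $\mathrm{LCS}(x^*,y^*)\le(r-1)W+\max_i\mathrm{LCS}(x_i,y)$, *and*
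2. $\mathrm{LCS}_{k+2}(x^*,y^*)\ge(r-1)W+\max_i\mathrm{LCS}_k(x_i,y)$ *for every $k$.*

*Proof.* For the second statement, match the $i$-th block of $x^*$ against $y^*$, using one segment in $P$ and one in $Q$.

For the first statement, fix a common subsequence. Let $i\le i'$ be the first and last block of $x^*$ in which a symbol of $y$ is matched. If there is no such block, let $i=i'$ be the last block in which a symbol of $P$ is matched, or $0$ if none is.

All matched symbols of $P$ lie in blocks up to $i$. They are distinct symbols of $P(0,iW]$, so there are at most $iW$ of them. Similarly, at most $(r-1-i')W$ symbols of $Q$ are matched. The strings $x_i,\dots,x_{i'}$ contribute at most $(i'-i)W+\mathrm{LCS}(x_i,y)$. Adding the three bounds proves the statement. ∎

*Proof of Theorem 2.* Fix an integer $h>\max\{1/\varepsilon,1/(2\mu-1)\}$, and let $M=\lceil N^{2\mu-1}\rceil$. Take three copies of the vertex set, and split the second copy into groups of size at most $M$. This reduces triangle detection to $O(N^{2-2\mu})$ tripartite instances with parts $A,B,C$ of sizes at most $N,M,N$. By adding isolated vertices, we may assume $|A|=r_A^h=O(N)$ and $|B|=r_B^h=O(M)$ for integers $r_A,r_B$.

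Consider one such instance, and use its vertices as symbols. For $\alpha\in A$, let $x_\alpha$ list the neighbors of $\alpha$ in $B$, followed by its neighbors in $C$ in increasing order. For $\beta\in B$, let $y_\beta$ consist of $\beta$, followed by its neighbors in $C$ in decreasing order. Then $\mathrm{LCS}(x_\alpha,y_\beta)\le2$, with equality exactly if $\alpha$ and $\beta$ lie in a common triangle.

The families $\mathcal X=(x_\alpha)_{\alpha\in A}$ and $\mathcal Y=(y_\beta)_{\beta\in B}$ therefore have the following properties, with $W=k=2$.

- All pairs in $\mathcal X\times\mathcal Y$ have $\mathrm{LCS}\le W$.
- If there is no triangle, then all pairs have $\mathrm{LCS}<W$.
- If there is a triangle, then some pair has $\mathrm{LCS}_k=W$.

A *round on $\mathcal X$* with parameter $r$ splits $\mathcal X$ into groups of $r$ strings. It replaces each group by the string $x^*$ of Lemma 13 and each $y\in\mathcal Y$ by $P\circ y\circ Q$, using the same $P,Q$ throughout. By Lemma 13, the three properties are preserved, with $W$ replaced by $rW$ and $k$ by $k+2$. A round on $\mathcal Y$ is defined symmetrically.

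We perform $h$ rounds on $\mathcal Y$ with parameter $r_B$, and then $h$ rounds on $\mathcal X$ with parameter $r_A$. This leaves a single pair $x,y$. For $k=4h+2$, it satisfies $\mathrm{LCS}_k(x,y)=2|A||B|$ exactly if the instance has a triangle.

It remains to bound the lengths. Initially $\mathcal X$ has total length $O(N^2)$ and $\mathcal Y$ has total length $O(NM)$. A round adds $(r-1)W$ symbols for each string present at its start, and this is also the amount by which $W$ grows.

- During the first $h$ rounds, $W|\mathcal Y|=2|B|$. So these rounds add $O(r_BM)$ symbols to $\mathcal Y$ in total, and $O(M)$ symbols to each string of $\mathcal X$.
- During the last $h$ rounds, $W|\mathcal X|=2|A||B|$. So these rounds add $O(r_ANM)$ symbols to $\mathcal X$ in total, and $O(NM)$ symbols to the single string of $\mathcal Y$.

Thus $|x|=O(N^{2+1/h})$ and $|y|=O(N^{2\mu})$. Using two new symbols, pad $x$ to a length $n_0=\Theta(N^{2+1/h})$ and $y$ to length $\lceil n_0^\mu\rceil$, which is possible for large $N$. Then apply Lemma 12. The resulting binary strings satisfy $m=n^{\mu\pm o(1)}$ and $m\sqrt n=\widetilde O(N^{2\mu+1+3/(2h)})$.

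Constructing all instances takes time $\widetilde O(N^{4-2\mu+1/h})$. The assumed algorithm solves them in total time
$$\widetilde O\big(N^{2-2\mu}\cdot N^{(2\mu+1+3/(2h))(1-\varepsilon)}\big)\le\widetilde O\big(N^{3+3/(2h)-2\varepsilon}\big).$$
By the choice of $h$, both exponents are smaller than $3$. ∎

## 5 Conditional Lower Bound for Logarithmically Many Segments

An instance of *Orthogonal Vectors* (OV) consists of two lists of $N$ vectors in $\{0,1\}^d$. It asks whether some vector of the first list has inner product $0$ with some vector of the second.

**Orthogonal Vectors Hypothesis (OVH):** *For every $\varepsilon>0$ there is a constant $c$ such that OV with $d=\lceil c\log N\rceil$ has no $O(N^{2-\varepsilon})$-time algorithm.*

The reductions from OV to LCS in [1, 7] align all $N$ vector gadgets at once, which takes $\Omega(N)$ segments. We instead combine constantly many strings at a time. The following variant of their construction keeps track of the number of segments.

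**Lemma 14.** *Let $x_0,\dots,x_{r-1},y_0,\dots,y_{r-1}$ have length at most $\ell$, and let $1\le T\le\ell$. We can construct strings $X,Y$ of length at most $8r\ell$, where $X$ depends only on $T$ and the $x_i$, and $Y$ only on $T$ and the $y_j$, such that the following holds.*

1. *If $\mathrm{LCS}(x_i,y_j)\le T$ for all $i,j$, then $\mathrm{LCS}(X,Y)\le(3r-1)T$.*
2. *If $\mathrm{LCS}_k(x_i,y_j)>T$ for some $i,j$, then $\mathrm{LCS}_{k+3r}(X,Y)>(3r-1)T$.*

*Proof.* Let $\diamond,\sharp,\flat$ be new symbols. Put $\hat x_i=x_{i\bmod r}\circ\diamond^T$ for $0\le i<2r$, and $\hat y_j=\diamond^T\circ y_j$ for $0\le j<r$. Define
$$\begin{aligned}
X&=\hat x_0\circ\sharp^T\flat^T\circ\hat x_1\circ\sharp^T\flat^T\circ\dots\circ\sharp^T\flat^T\circ\hat x_{2r-1},\\
Y&=\sharp^{rT}\circ\hat y_0\circ\flat^T\circ\hat y_1\circ\flat^T\circ\dots\circ\flat^T\circ\hat y_{r-1}\circ\sharp^{rT}.
\end{aligned}$$

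For the first statement, note that $\mathrm{LCS}(\hat x_i,\hat y_j)\le T$, because a common subsequence of these two strings cannot contain both $\diamond$ and another symbol. Fix a common subsequence of $X$ and $Y$. Let $(i_1,j_1),\dots,(i_g,j_g)$ be the distinct pairs, from left to right, for which a symbol of $\hat x_i$ is matched to a symbol of $\hat y_j$.

If $g=0$, then at most $(2r-1)T$ symbols $\sharp$ and $(r-1)T$ symbols $\flat$ are matched, and we are done. Otherwise we count as follows.

- The $g$ pairs contribute at most $gT$.
- Before the first pair, at most $i_1T$ symbols $\sharp$ and $j_1T$ symbols $\flat$ are matched.
- After the last pair, at most $(2r-1-i_g)T+(r-1-j_g)T$ symbols are matched.
- Between consecutive pairs whose indices differ by $(\Delta,\Delta')\ne(0,0)$, only $\flat$ can be matched. This contributes at most $\min\{\Delta,\Delta'\}\,T\le(\Delta+\Delta'-1)T$.

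The sum is at most $gT+(3r-2)T-(g-1)T=(3r-1)T$.

For the second statement, let $\Delta=(i-j)\bmod r$, and align $\hat y_{j'}$ with $\hat x_{j'+\Delta}$ for all $j'$. For $j'=j$, use the given chain. For each of the other $r-1$ pairs, match $\diamond^T$. Also match the $r-1$ blocks $\flat^T$ of $Y$, and the $r$ blocks $\sharp^T$ of $X$ that lie before $\hat x_\Delta$ or after $\hat x_{\Delta+r-1}$. This adds $3r-2$ segments of length $T$ to a chain of length more than $T$. ∎

*Proof of Theorem 3.* We may assume $\varepsilon<1$. Choose a constant $r$ with $(1+3/\log r)(2-\varepsilon)<2-\varepsilon/2$. Let $c$ be the constant that OVH provides for $\varepsilon/2$, and consider an OV instance with $d=\lceil c\log N\rceil\ge2$. By repeating vectors, extend both lists to size $r^h$, where $h=\lceil\log_rN\rceil$.

We use two symbols $p_e,q_e$ for each coordinate $e$. In a vector of the first list, encode an entry $0$ in coordinate $e$ by $p_eq_e$ and an entry $1$ by $p_e$. In a vector of the second list, encode $0$ by $q_ep_e$ and $1$ by $q_e$. The encodings of vectors $u$ and $w$ have $\mathrm{LCS}=\mathrm{LCS}_d=d-\langle u,w\rangle$. This exceeds $T=d-1$ exactly if the vectors are orthogonal.

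Now split both lists into groups of $r$ strings. Replace each group by the string $X$ or $Y$ of Lemma 14, using the same three new symbols for all groups, and replace $T$ by $(3r-1)T$. After $h$ such rounds, one pair $x,y$ remains. For $k=d+3rh=O(\log N)$, Lemma 14 shows that $\mathrm{LCS}_k(x,y)$ exceeds the final threshold exactly if there is an orthogonal pair.

Both strings have length at most $2d(8r)^h$. Pad them to this length with two new symbols, and apply Lemma 12. We obtain binary strings of a length $n$ with $N\le n=\widetilde O(N^{1+3/\log r})$, and $k\le C\log n$ for a constant $C$ depending only on $\varepsilon$. The construction takes time $\widetilde O(n)$. An $O(n^{2-\varepsilon})$-time algorithm would therefore solve the OV instance in time $O(N^{2-\varepsilon/2})$, contradicting the choice of $c$. ∎

The reduction works for any dimension $d$, with $k=O(d+\log N)$. Hence a running time of $n^{2-\varepsilon}\,\mathrm{poly}(k)$ is excluded even by the weaker assumption that OV has no $N^{2-\delta}\,\mathrm{poly}(d)$-time algorithm for any $\delta>0$.
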